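\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wa}{{\bullet}}
\newcommand{\wb}{{\circ}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title[Simple commutative algebras in the Delannoy category]
{A short proof of the classification of simple commutative algebras
in the Delannoy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Snowden proved that every simple commutative algebra in the
Delannoy category is a Schwartz space $\cC(\R^{(n)})$. We give a short proof.
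The main point is that the difficult case in their argument never occurs, as
they expected, because the half-lines $(-\infty,0]$ and $[0,\infty)$ meet. The
method also classifies the simple commutative algebras in the product of the
Delannoy category with an arbitrary pre-Tannakian category, with no \'etale or
semisimplicity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic. Let
$G=\Aut(\R,<)$, and let $\cD$ be the Delannoy category, the tensor category
attached to $G$ in \cite{HS1,HSS}. \emph{Algebra} always means commutative,
associative, unital algebra. An algebra is \emph{simple} if it has exactly two
ideals. Put $\R^{(n)}=\{x\in\R^n: x_1<\dots<x_n\}$. The Schwartz space
$\cC(\R^{(n)})$ is a simple algebra in $\cD$. The converse is the main theorem
of Etingof and Snowden.

\begin{theorem}[{\cite[Theorem A]{ES}}]\label{thm:main}
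Every simple algebra in $\cD$ is isomorphic to $\cC(\R^{(n)})$ for some
$n\ge0$.
\end{theorem}

They also prove that a simple algebra in $\cD\boxtimes\cT$, with $\cT$
pre-Tannakian, has the form $\cC(\R^{(n)})\boxtimes E$ with $E$ simple and
\'etale in two situations: when the algebra is \'etale
\cite[Theorem B]{ES}, and when $\cT$ is semisimple and all its simple algebras
are \'etale \cite[Theorem C]{ES}.

\subsection*{The known proof}
The only proof of Theorem~\ref{thm:main} that I know of is the one in
\cite{ES}. It restricts a simple algebra $A$ to the stabilizer of $0$ and forms
two ideals, generated by the longest constituents on either side of $0$. If the
sum of these ideals is proper, the quotient by it is a smaller algebra. Most of
the work goes into the other case, where the sum is the unit ideal. That case
needs an analysis of the idempotents in a Frobenius algebra of invariants, a
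second measure of size, and a nested induction \cite[\S4.4, \S4.6]{ES}. The
outcome is an embedding of $A$ in a Schwartz space. One then shows that $A$ is
\'etale and applies the classification of \'etale subalgebras from \cite{HS2}.
The relative theorems need in addition a chain argument \cite[\S4.5]{ES} and
the theory of the oligomorphic fundamental group \cite[\S5]{ES}.

\subsection*{What is new}
We show that the sum of the two ideals is always proper
(Lemma~\ref{lem:cut}). At the end of \cite[\S4.3]{ES} the authors say that they
expect this but cannot prove it in general. With this lemma, a single induction
embeds $A$ in a Schwartz space. We then identify $A$ by looking at the integral
kernel of one projection. None of the machinery listed above is needed, and
\'etale algebras play no role. A short further argument gives a stronger
result, which contains Theorems B and C of \cite{ES}.

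\begin{theorem}\label{thm:rel}
Let $\cT$ be any pre-Tannakian category over $k$. Every simple algebra in
$\cD\boxtimes\cT$ is isomorphic to $\cC(\R^{(n)})\boxtimes E$ for some $n\ge0$
and some simple algebra $E$ in $\cT$.
\end{theorem}

We use no result of \cite{ES} or \cite{HS2}, but several ideas come from
\cite{ES}: the plan of finding a homomorphism to $\one$ after restriction, the
two ideals and the vanishing of their product, the attention to constituents of
length one, and the orthogonal splitting of a simple subalgebra.

\section{Background}

We use the following basic facts about $\cD$. For a finite set $S\subset\R$,
let $G(S)$ be its pointwise stabilizer. A \emph{$G$-set} is assumed to have
finitely many orbits, with each point fixed by some $G(S)$.

\medskip\noindent
\textbf{(D1) Schwartz spaces} (\cite{HS1}; see \cite[\S2]{HSS}).
The category $\cD$ is semisimple and pre-Tannakian. Its objects are modules
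over a completed group algebra of $G$, so they have elements. For a $G$-set
$X$, the object $\cC(X)$ consists of the functions $X\to k$ that are invariant
under some $G(S)$. It is an algebra under pointwise multiplication. We have
$\cC(X)\otimes\cC(Y)=\cC(X\times Y)$. If $f$ and $g$ lie in subobjects $M$ and
$N$, then the function $(f\otimes g)(x,y)=f(x)g(y)$ lies in $M\otimes N$. The
morphisms $\cC(Y)\to\cC(X)$ are the operators
\[
f\longmapsto\int_Y K(-,y)f(y)\,dy
\]
with $G$-invariant kernel $K\colon X\times Y\to k$. Integration is with respect
to the compactly supported Euler characteristic, so $\R^{(n)}$ has volume
$(-1)^n$. The pairing $\langle f,g\rangle=\int_X fg$ is a self-duality of
$\cC(X)$. If $X$ is transitive, then any point mass $\delta_x$ generates the
object $\cC(X)$, and $X\cong\R^{(n)}$ for some $n$
\cite[Corollary 16.2]{HS1}.

\medskip\noindent
\textbf{(D2) Simple objects} (\cite[\S4]{HSS}).
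A non-empty interval $(a,b]$ has \emph{type} $\wa$, and a non-empty interval
$[a,b)$ has type $\wb$. The excluded endpoint may be infinite. Let $\lambda$ be
a word in $\wa,\wb$ of length $|\lambda|=n$. A \emph{box of type $\lambda$} is
the indicator function of $I_1\times\dots\times I_n\subset\R^{(n)}$, where
$I_1<\dots<I_n$ are intervals whose types spell $\lambda$. (Here $I<J$ means
that $x<y$ for all $x\in I$, $y\in J$.) These boxes generate a subobject
$L_\lambda\subset\cC(\R^{(n)})$. The $L_\lambda$ are exactly the simple objects
of $\cD$, without repetition, and $L_\varnothing=\one$. The object $L_\lambda$
has multiplicity one in $\cC(\R^{(n)})$. The dual of $L_\wa$ is $L_\wb$.

\medskip\noindent
\textbf{(D3) Restriction} (\cite[\S2.5, \S3]{HSS}).
The category attached to $G(S)$ is $\cD^{\boxtimes(m+1)}$, where $m=|S|$, with
one factor for each interval of $\R\setminus S$. Restriction to $G(S)$ is a
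tensor functor $\Res_S$ that does not change underlying vector spaces.
Composition with evaluation at the point $S\in\R^{(m)}$ is a bijection
(Frobenius reciprocity)
\[
\Hom(M,\cC(\R^{(m)}))\longrightarrow\Hom(\Res_S M,\one).
\]

\medskip\noindent
\textbf{(D4) Branching} (\cite[Theorem 6.9]{HSS}).
Write $\Res_0$ for $\Res_{\{0\}}$. Then $\Res_0L_\lambda$ is the direct sum of
one copy of $L_\alpha\boxtimes L_\beta$ for each pair of words $(\alpha,\beta)$
such that $\lambda$ is $\alpha\beta$, $\alpha\wa\beta$ or $\alpha\wb\beta$.

\medskip\noindent
\textbf{Notation.}
Let $\cT$ be a pre-Tannakian category. (Theorem~\ref{thm:main} needs only
$\cT=\cD^{\boxtimes s}$, $s\ge0$.) Then $\cD\boxtimes\cT$ is pre-Tannakian, and
\[
\Hom(M\boxtimes Y,\,N\boxtimes Z)=\Hom(M,N)\otimes\Hom(Y,Z).
\]
Every object has an isotypic decomposition
$A=\bigoplus_\lambda L_\lambda\boxtimes A_\lambda$ with $A_\lambda\in\cT$. For
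$A\ne0$, let $\ell(A)$ be the largest $|\lambda|$ with $A_\lambda\neq0$. We
apply $\Res_S$ in the factor $\cD$. If $M$ and $N$ are subobjects of an
algebra, then $MN$ denotes the image of $M\otimes N$ under multiplication.
Finally, $\Gamma=\Hom(\one,-)$.

\section{The cutting lemma}

\begin{lemma}\label{lem:cut}
Let $A$ be a simple algebra in $\cD\boxtimes\cT$ with $n=\ell(A)>0$. Then
$A'=\Res_0A$ has a non-zero quotient algebra in which
$L_\alpha\boxtimes L_\beta$ occurs only if $|\alpha|<n$ and $|\beta|<n$.
\end{lemma}

The example to keep in mind is $A=\cC(\R)$. There the two ideals in the proof
consist of the functions supported on $(-\infty,0)$ and on $(0,\infty)$. Their
sum is proper because both are killed by $\delta_0$, which is the product of
the indicator functions of $(-\infty,0]$ and $[0,\infty)$.

\begin{proof}
For $|\lambda|=n$, let $L_\lambda^-$ and $L_\lambda^+$ be the subobjects of
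$\Res_0L_\lambda$ generated by the boxes of type $\lambda$ whose intervals all
lie in $(-\infty,0)$, respectively in $(0,\infty)$. By (D2) for these two
half-lines, $L_\lambda^-\cong L_\lambda\boxtimes\one$ and
$L_\lambda^+\cong\one\boxtimes L_\lambda$. Let $u^-\in L_\wa$ and
$u^+\in L_\wb$ be the indicator functions of $(-\infty,0]$ and $[0,\infty)$.
They are $G(0)$-invariant, so each spans a copy of the unit object after
restriction. Define subobjects of $A'$ by
\[
P^\pm=\bigoplus_{|\lambda|=n}L_\lambda^\pm\boxtimes A_\lambda,\qquad
U^-=ku^-\boxtimes A_\wa,\qquad U^+=ku^+\boxtimes A_\wb .
\]
By (D4), $P^-\oplus P^+$ accounts for all occurrences of
$L_\alpha\boxtimes L_\beta$ in $A'$ with $|\alpha|\ge n$ or $|\beta|\ge n$. So
it suffices to show that it generates a proper ideal. Suppose instead that
\begin{equation}\label{eq:unit}
P^-A'+P^+A'=A'.
\end{equation}
We show that $U^-U^+$ is then both zero and non-zero.

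\smallskip
\emph{Step 1: $U^-U^+=0$.}
Let $f$ and $g$ be boxes of types $\alpha$ and $\beta$, with the intervals of
$f$ to the left of those of $g$. Then $f\otimes g$ is a box of type
$\alpha\beta$, extended by zero to $\R^{(|\alpha|)}\times\R^{(|\beta|)}$. In
particular, extension by zero identifies the simple object $L_{\alpha\beta}$
with a subobject of $L_\alpha\otimes L_\beta$. For $|\lambda|=|\mu|=n$ we have
\[
L_\lambda^-\otimes L_\mu^+\subset L_{\lambda\mu},\qquad
ku^-\otimes L_\mu^+\subset L_{\wa\mu},\qquad
L_\lambda^-\otimes ku^+\subset L_{\lambda\wb},
\]
because each left side is a simple object of $\cD\boxtimes\cD$ and contains
such a box $f\otimes g$. If $|\alpha\beta|>n$, then $L_{\alpha\beta}$ does not
occur in $A$, so the multiplication of $A$ vanishes on
$L_{\alpha\beta}\boxtimes(A_\alpha\otimes A_\beta)$. Hence
\begin{equation}\label{eq:zero}
P^-P^+=0,\qquad U^-P^+=0,\qquad P^-U^+=0.
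\end{equation}
Multiplying \eqref{eq:unit} by $U^-U^+$ now gives $U^-U^+=0$.

\smallskip
\emph{Step 2: $U^-U^+\ne0$.}
The ideals $P^-A'$ and $P^+A'$ are non-zero. By \eqref{eq:unit} and
\eqref{eq:zero}, their sum is $A'$ and their product is zero. So $A'$ is their
direct product, and $\Gamma(A')$ has an idempotent other than $0$ and $1$. The
subring $\Gamma(A)$ has none, since $A$ is simple. Thus the unit object occurs
in $\Res_0L_\lambda$ for some $\lambda\neq\varnothing$ with $A_\lambda\ne0$. By
(D4), $\lambda$ is $\wa$ or $\wb$.

Since $A$ is simple, the ideal generated by $L_\lambda\boxtimes A_\lambda$
contains $\one\boxtimes A_\varnothing\neq0$. But $\one$ occurs in
$L_\lambda\otimes L_\mu$ only if $L_\mu$ is dual to $L_\lambda$. So in either
case the component
\[
(L_\wa\boxtimes A_\wa)\otimes(L_\wb\boxtimes A_\wb)
\longrightarrow\one\boxtimes A_\varnothing
\]
of the multiplication is non-zero. We have
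$\langle u^-,u^+\rangle=\int\delta_0=1$, so $\langle\,,\rangle$ spans the
one-dimensional space $\Hom(L_\wa\otimes L_\wb,\one)$. The component is
therefore $\langle\,,\rangle\boxtimes b$ for some non-zero
$b\colon A_\wa\otimes A_\wb\to A_\varnothing$. Its restriction to
$U^-\otimes U^+$ is $\langle u^-,u^+\rangle\,b=b\ne0$. Hence $U^-U^+\ne0$, a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:point}
Let $A$ be a non-zero algebra in $\cD\boxtimes\cT$. There are a finite set
$S\subset\R$, a simple algebra $E$ in $\cT$, and
\begin{enumerate}
\item[(a)] a surjective algebra homomorphism $\Res_SA\to\one\boxtimes E$;
\item[(b)] an algebra homomorphism $A\to\cC(\R^{(m)})\boxtimes E$, where
$m=|S|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use induction on $n=\ell(A)$, for all $\cT$ at once. Passing to a
quotient, we may assume that $A$ is simple. If $n=0$, take $S=\varnothing$ and
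$E=A_\varnothing$. If $n>0$, let $B$ be the quotient of $\Res_0A$ given by
Lemma~\ref{lem:cut}. View $B$ in $\cD\boxtimes(\cD\boxtimes\cT)$, so that
$\ell(B)<n$. By induction, there are a finite set $S^-\subset(-\infty,0)$ and a
surjection $\Res_{S^-}B\to\one\boxtimes B_1$, with $B_1$ a simple algebra in
$\cD\boxtimes\cT$. Restricting in the first factor does not change which
$L_\beta$ occur in the second, so $\ell(B_1)<n$. By induction again, there are
a finite set $S^+\subset(0,\infty)$ and a surjection
$\Res_{S^+}B_1\to\one\boxtimes E$ with $E$ simple. Take
$S=S^-\cup\{0\}\cup S^+$.

(b) By (D3), the map in (a) is $\mathrm{ev}\circ\varphi$ for a morphism
$\varphi\colon A\to\cC(\R^{(m)})\boxtimes E$, where $\mathrm{ev}$ is evaluation
at $S$. Both $\mathrm{ev}$ and $\mathrm{ev}\circ\varphi$ are algebra
homomorphisms. So the two identities saying that $\varphi$ preserves the unit
and the product hold after composing with $\mathrm{ev}$. By the injectivity in
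(D3), they hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be a simple algebra in $\cD$. Apply Proposition~\ref{prop:point} with
$\cT$ the category of finite-dimensional vector spaces, so that $E=k$. Since
$A$ is simple, the map in (b) is injective. We may thus regard $A$ as a
subalgebra of $\cC(X)$, where $X=\R^{(m)}$. For $x,y\in X$, write $x\sim y$ if
$a(x)=a(y)$ for all $a\in A$. This is a $G$-invariant equivalence relation. We
show that $A$ contains every $f\in\cC(X)$ that is constant on the classes.

The orthogonal complement $A^\perp=\ker(\cC(X)\to A^\vee)$ for the pairing
$\langle\,,\rangle$ is an $A$-submodule. The ideal $A\cap A^\perp$ of $A$ is
proper because $\langle1,1\rangle=(-1)^m\ne0$, so it is zero. Comparing lengths
gives $\cC(X)=A\oplus A^\perp$. The projection $\pi\colon\cC(X)\to\cC(X)$ onto
$A$ is thus $A$-linear. Let $K(x,y)=(\pi\delta_y)(x)$ be its integral kernel.
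For $a\in A$, applying $\pi$ to $a\delta_y=a(y)\delta_y$ gives
\[
a(x)K(x,y)=a(y)K(x,y).
\]
Hence $K(x,y)=0$ unless $x\sim y$. If $f$ is constant on the classes, then
\[
(\pi f)(x)=\int_XK(x,y)f(y)\,dy=f(x)\int_XK(x,y)\,dy=f(x)\,(\pi1)(x)=f(x),
\]
so $f\in A$. Therefore $A\cong\cC(X/{\sim})$. The $G$-set $X/{\sim}$ is
transitive, so it is isomorphic to some $\R^{(n)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:rel}}

Let $A$ be a simple algebra in $\cD\boxtimes\cT$. By
Proposition~\ref{prop:point}, $A$ is a subalgebra of
$\cC(\R^{(m)})\boxtimes E$ for some $m$ and some simple algebra $E$ in $\cT$.

\smallskip
\emph{Step 1: we may assume that $A\subset C\boxtimes E$ and
$A\cdot(\one\boxtimes E)=C\boxtimes E$, where $C=\cC(\R^{(n)})$.}
The $E$-module $E$ is simple, so $\End_E(E)=k$ by Schur's lemma. Hence, for a
finite-dimensional vector space $W$, every $E$-submodule of $W\otimes E$ is
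$W'\otimes E$ for a subspace $W'\subset W$. Applying this to each isotypic
component shows that $A\cdot(\one\boxtimes E)=D\boxtimes E$ for a subobject
$D\subset\cC(\R^{(m)})$. Since $A\cdot(\one\boxtimes E)$ is a subalgebra, so is
$D$. Let $C$ be a simple quotient algebra of $D$. By Theorem~\ref{thm:main},
$C\cong\cC(\R^{(n)})$ for some $n$. The composite
$A\to D\boxtimes E\to C\boxtimes E$ is injective since $A$ is simple, and it
has the required property.

\smallskip
\emph{Step 2: $(C\boxtimes\one)\cdot A=A$.}
Let $\lambda=\wa\cdots\wa$ and $\mu=\wb\cdots\wb$, both of length $n$. As
$L_\lambda$ and $L_\mu$ have multiplicity one in $C$, the objects $A_\lambda$
and $A_\mu$ are subobjects of $E$. Step 1 gives $A_\lambda E=A_\mu E=E$. So
$F=A_\lambda A_\mu$ satisfies $FE=E$, and $F\ne0$. The boxes
\[
(0,1]\times\dots\times(n-1,n]\qquad\text{and}\qquad
[1,2)\times\dots\times[n,n+1)
\]
lie in $L_\lambda$ and $L_\mu$. Their product is $\delta_{(1,\dots,n)}$, which
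generates $C$. Thus $L_\lambda L_\mu=C$, and
\[
A\supset(L_\lambda\boxtimes A_\lambda)(L_\mu\boxtimes A_\mu)=C\boxtimes F.
\]
Since $A$ is simple, $A=(C\boxtimes F)\cdot A$. The right side is stable under
multiplication by $C\boxtimes\one$.

\smallskip
\emph{Step 3: $A=C\boxtimes A_\varnothing$.}
The unit object has multiplicity one in $C$, so $A_\varnothing$ is a subalgebra
of $E$. Step 2 gives $C\boxtimes A_\varnothing\subset A$. For the reverse
inclusion, let $q\colon E\to E/A_\varnothing$ be the quotient map in $\cT$. We
must show that $\mathrm{id}_C\boxtimes q$ vanishes on $A$. Under the
self-duality of $C$, its restriction to $A$ corresponds to the composite
\[
(C\boxtimes\one)\otimes A\xrightarrow{\ \mathrm{mult}\ }C\boxtimes E
\xrightarrow{\ \int\boxtimes\,q\ }\one\boxtimes(E/A_\varnothing).
\]
The first map lands in $A$ by Step 2. The second kills $A$, since $\int$ kills
every non-trivial isotypic component and $q$ kills $A_\varnothing$. So
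$A=C\boxtimes A_\varnothing$. Finally, $A_\varnothing$ is simple, because each
ideal $J\subset A_\varnothing$ gives an ideal $C\boxtimes J\subset A$. \qed

\medskip
Theorems B and C of \cite{ES} follow at once. An algebra is \emph{\'etale} if
its trace form is perfect. The trace form of $\cC(\R^{(n)})\boxtimes E$ is the
external product of the trace forms of the factors, and that of
$\cC(\R^{(n)})$ is the perfect pairing $\langle\,,\rangle$. Hence
$\cC(\R^{(n)})\boxtimes E$ is \'etale if and only if $E$ is.

\end{document}
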